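# A short proof of the duality between $\mathcal Q$-closure spaces and complete $\mathcal Q$-categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shen proved that, for every small quantaloid $\mathcal Q$, the quantaloid of $\mathcal Q$-closure spaces and closed continuous distributors is dually equivalent to the quantaloid of separated complete $\mathcal Q$-categories. We give a short proof from the definitions. It describes each morphism by its right adjoint. One application of the Yoneda lemma then gives fullness, faithfulness and the compatibility of closure with composition.

## 1. Introduction

**Known results.** The theorem is due to Shen [6, Theorem 4.3.7]. For ordinary closure spaces it is the duality between basic covers and suplattices, known in formal topology; see [1] and [2, §2.1]. Shen, Tao and Zhang [7] proved a parallel duality between complete $\mathcal Q$-categories and a quantaloid of distributors and "back diagonals". Lai and Pang [4] recently revisited that construction over commutative quantales. Deducing Shen's theorem from [7] would move the work into that duality and add a comparison of the two categories. Shen's is the only proof of the general theorem that I know.

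That proof works with left adjoints. It writes a presheaf as a join of tensors of representables, and pushes this decomposition through closure operators and left adjoints. This is done twice, and it rests on Stubbe's theory of tensored $\mathcal Q$-categories [9]. Separate calculations then give faithfulness, preservation of joins, compatibility of closure with composition, and the inverse functor.

**What is new.** The contribution is a simpler proof of the same theorem, with the same two functors and no restriction on $\mathcal Q$. The calculations just listed are all replaced by consequences of one identity, $(\star)$ below. The proof uses no tensors and never decomposes a presheaf. It assumes no result of [6], [7] or [9].

**Credit.** Step 1 reproves Propositions 4.2.1 and 4.2.2 of [6]. The formula for the distributor $f^\flat$ and the construction in Section 5 are also from [6]. The identity $(\star)$ adapts the classical argument, going back to Kan [3], that a right adjoint into a presheaf category is a nerve. Describing morphisms by residuals is also the idea behind back diagonals [7].

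## 2. Definitions and statement

We use the standard language of [5, 8] with the conventions of [6], except that we write $/$ for $\swarrow$.

### Categories

A *quantaloid* is a category whose hom-sets are complete lattices and whose composition preserves joins in each variable. A *homomorphism* of quantaloids is a functor preserving these joins. In any quantaloid the *residual* $w/u$ is defined by
$$v\circ u\le w\iff v\le w/u .$$
It is antitone in $u$ and satisfies $w/1=w$ and $w/(v\circ u)=(w/u)/v$.

Fix a small quantaloid $\mathcal Q$. A *$\mathcal Q$-category* $X$ is a set of objects $x$, each with a type $|x|\in\operatorname{ob}\mathcal Q$, together with arrows $X(x,x'):|x|\to|x'|$ such that
$$1\le X(x,x),\qquad X(x',x'')\circ X(x,x')\le X(x,x'').$$
Write $x\le x'$ if $|x|=|x'|$ and $1\le X(x,x')$. Call $X$ *separated* if this preorder is antisymmetric. A *$\mathcal Q$-functor* $f:X\to Y$ is a type-preserving map with $X(x,x')\le Y(fx,fx')$. $\mathcal Q$-functors are ordered pointwise.

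An *adjunction* $f\dashv g$ is a pair of type-preserving maps $f:A\to B$ and $g:B\to A$ with $B(fa,b)=A(a,gb)$. Then $a\le gfa$ and $fgb\le b$, so both maps are automatically $\mathcal Q$-functors:
$$A(a,a')\le A(a,gfa')=B(fa,fa'),\qquad B(b,b')\le B(fgb,b')=A(gb,gb').$$
Adjunctions compose. Between separated $\mathcal Q$-categories each adjoint determines the other, since the two form a Galois connection of the underlying posets.

### Distributors and presheaves

A *distributor* $\zeta:X\rightsquigarrow Y$ is a matrix of arrows $\zeta(x,y):|x|\to|y|$ with
$$Y(y,y')\circ\zeta(x,y)\circ X(x',x)\le\zeta(x',y').$$
Distributors form a quantaloid under the pointwise order. Its identities are $\mathrm{id}_X=X(-,-)$, and
$$(\eta\circ\zeta)(x,z)=\bigvee_y\eta(y,z)\circ\zeta(x,y),\qquad(\xi/\zeta)(y,z)=\bigwedge_x\xi(x,z)/\zeta(x,y).$$

A *presheaf* on $X$ of type $q$ is a distributor from $X$ to the one-object $\mathcal Q$-category with hom $1_q$. Presheaves form a separated $\mathcal Q$-category $PX$ with homs
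$$[\nu,\mu]:=\mu/\nu .$$
Its underlying order is the pointwise one.

The *columns* of a matrix $\zeta$ are $\zeta_y=\zeta(-,y)$. The distributor axiom says exactly that the columns are presheaves and that $y\mapsto\zeta_y$ is a $\mathcal Q$-functor $Y\to PX$. The columns of $\mathrm{id}_X$ give the *Yoneda embedding* $\mathsf hx=X(-,x)$. The *cograph* $f^\natural:B\rightsquigarrow A$ of a $\mathcal Q$-functor $f:A\to B$ has columns $\mathsf hfa$.

Let $\zeta:X\rightsquigarrow Y$, $\mu\in PX$ and $\lambda\in PY$. The formula for residuals gives
$$(\mu/\zeta)(y)=[\zeta_y,\mu],\qquad \lambda(y)=[\mathsf hy,\lambda].\tag{1}$$
The second equation, the Yoneda lemma, is the first one applied to $\mathrm{id}_Y$. The rule for a residual by a composite gives
$$[\lambda\circ\zeta,\mu]=[\lambda,\mu/\zeta].\tag{2}$$

A $\mathcal Q$-category $A$ is *complete* if $\mathsf h:A\to PA$ has a left adjoint $\sup$. Let $\mathcal Q\text{-}\mathbf{Sup}$ be the category of separated complete $\mathcal Q$-categories and left adjoints, with the pointwise order. These left adjoints are exactly the sup-preserving $\mathcal Q$-functors; Section 4 recalls the proof of this standard fact.

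### Closure spaces

A *$\mathcal Q$-closure space* $(X,c)$ is a $\mathcal Q$-category with a $\mathcal Q$-functor $c:PX\to PX$ such that $1\le c$ and $cc=c$. The fixed points of $c$ are called *closed*. They form a full subcategory $CX$ of $PX$, and $c\nu$ is the least closed presheaf above $\nu$.

A distributor $\zeta:(X,c)\rightsquigarrow(Y,d)$ is *continuous* if
$$(d\lambda)\circ\zeta\le c(\lambda\circ\zeta)\qquad\text{for all }\lambda\in PY.$$
Its *closure* $\operatorname{cl}\zeta$ is the distributor with columns $c\zeta_y$, and $\zeta$ is *closed* if $\operatorname{cl}\zeta=\zeta$. Like $c$, the operation $\operatorname{cl}$ is monotone, inflationary and idempotent. Finally, put
$$\zeta^\triangleright:CY\to CX,\qquad\zeta^\triangleright\lambda=c(\lambda\circ\zeta).$$

**Theorem (Shen).** *The $\mathcal Q$-closure spaces and closed continuous distributors form a quantaloid $\mathbf K$, with composites $\operatorname{cl}(\eta\circ\zeta)$, identities $\operatorname{cl}\mathrm{id}_X$ and joins $\operatorname{cl}\bigvee_i\zeta_i$. The assignments*
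$$\begin{aligned}
C&:\mathbf K^{\mathrm{op}}\to\mathcal Q\text{-}\mathbf{Sup}, & (X,c)&\mapsto CX, & \zeta&\mapsto\zeta^\triangleright,\\
I&:\mathcal Q\text{-}\mathbf{Sup}\to\mathbf K^{\mathrm{op}}, & A&\mapsto(A,\mathsf h\sup), & f&\mapsto f^\natural
\end{aligned}$$
*are homomorphisms of quantaloids, and there are natural isomorphisms $CI\cong1$ and $IC\cong1$.*

In the notation of [6], $\mathbf K$ is $(\mathcal Q\text{-}\mathbf{ClsDist})_{\mathsf{cl}}$, and $C$ and $I$ are $\hat{\mathsf C}_{\mathsf{cl}}$ and $\hat{\mathsf I}_{\mathsf{cl}}$.

## 3. The proof

Let $(X,c)$ and $(Y,d)$ be $\mathcal Q$-closure spaces. Throughout this section $\mu$ ranges over the closed presheaves on $X$.

### Step 1. A continuous distributor gives an adjunction

For $\nu\in PX$ we have $[\nu,\mu]\le[c\nu,c\mu]=[c\nu,\mu]\le[\nu,\mu]$, so
$$[c\nu,\mu]=[\nu,\mu].\tag{3}$$
With (2), this gives, for every distributor $\zeta$ out of $X$ and every presheaf $\lambda$ on its codomain,
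$$[c(\lambda\circ\zeta),\mu]=[\lambda,\mu/\zeta].\tag{4}$$

*A distributor $\zeta:X\rightsquigarrow Y$ is continuous if and only if every $\mu/\zeta$ is closed.* Indeed, continuity says that each closed presheaf above $\lambda\circ\zeta$ is above $(d\lambda)\circ\zeta$, that is,
$$\lambda\le\mu/\zeta\implies d\lambda\le\mu/\zeta .$$
For fixed $\mu$, this holds for all $\lambda$ exactly when $\mu/\zeta$ is closed.

So for continuous $\zeta$, equation (4) says that $\zeta^\triangleright$ has the right adjoint $-/\zeta:CX\to CY$.

Since $\mu/\mathrm{id}_X=\mu$ and $\mu/(\eta\circ\zeta)=(\mu/\zeta)/\eta$, identities and composites of continuous distributors are continuous. Uniqueness of left adjoints gives
$$\mathrm{id}_X^\triangleright=1,\qquad(\eta\circ\zeta)^\triangleright=\zeta^\triangleright\eta^\triangleright.\tag{5}$$

### Step 2. An adjunction comes from a unique closed continuous distributor

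Let $f:CY\to CX$ have a right adjoint $g$. Let $f^\flat:X\rightsquigarrow Y$ be the closed distributor with columns $f^\flat_y=fd\mathsf hy$. By the adjunction, (3) for $d$, and the Yoneda lemma,
$$[f^\flat_y,\mu]=[d\mathsf hy,g\mu]=[\mathsf hy,g\mu]=(g\mu)(y).\tag{$\star$}$$

By (1), this says that $\mu/f^\flat=g\mu$, which is closed. So $f^\flat$ is continuous by Step 1. Both $(f^\flat)^\triangleright$ and $f$ are left adjoint to $g$, so they are equal.

Now let $\zeta$ be continuous, and take $f=\zeta^\triangleright$ and $g=-/\zeta$. Then $(\star)$ reads $[f^\flat_y,\mu]=[\zeta_y,\mu]$. Thus $f^\flat_y$ and $\zeta_y$ lie below the same closed presheaves. Since $f^\flat_y$ is closed, it equals $c\zeta_y$.

We have shown that
$$(f^\flat)^\triangleright=f,\qquad(\zeta^\triangleright)^\flat=\operatorname{cl}\zeta.\tag{6}$$
Both operations are monotone by their definitions. Hence *$\triangleright$ and $\flat$ are inverse order isomorphisms between the closed continuous distributors $X\rightsquigarrow Y$ and the left adjoints $CY\to CX$.*

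### Step 3. Composites and joins

Let $\zeta$ and $\eta$ be continuous and composable. By (6), $\operatorname{cl}\zeta$ is continuous and $(\operatorname{cl}\zeta)^\triangleright=\zeta^\triangleright$. By (5) and (6),
$$\operatorname{cl}\mathrm{id}_X=1^\flat,\qquad\operatorname{cl}(\eta\circ\zeta)=(\zeta^\triangleright\eta^\triangleright)^\flat.\tag{7}$$
So the identities and composites of $\mathbf K$ are those of left adjoints, transported along the bijections of Step 2. In particular $\mathbf K$ is a category. Equation (7) also shows that $\operatorname{cl}(\eta\circ\zeta)$ is unchanged when either factor is replaced by its closure. This contains the inequality $\operatorname{cl}\eta\circ\operatorname{cl}\zeta\le\operatorname{cl}(\eta\circ\zeta)$, which says that $\operatorname{cl}$ is a *nucleus*.

A join $\zeta=\bigvee_i\zeta_i$ of continuous distributors is continuous, because $(d\lambda)\circ\zeta_i\le c(\lambda\circ\zeta)$ for each $i$. So the hom-sets of $\mathbf K$ have the joins $\operatorname{cl}\bigvee_i\zeta_i$. Composition preserves them, since
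$$\operatorname{cl}\Big(\eta\circ\operatorname{cl}\bigvee_i\zeta_i\Big)=\operatorname{cl}\bigvee_i(\eta\circ\zeta_i)=\operatorname{cl}\bigvee_i\operatorname{cl}(\eta\circ\zeta_i),$$
and likewise in the other variable. Thus $\mathbf K$ is a quantaloid.

### Step 4. Objects and the inverse functor

Let $\varepsilon:X\rightsquigarrow CX$ have columns $\varepsilon_\mu=\mu$. By (1), $\mu/\varepsilon=\mathsf h\mu$ in $P(CX)$. So (4) says that $\lambda\mapsto c(\lambda\circ\varepsilon)$ is left adjoint to the Yoneda embedding of $CX$. Hence $CX$ is complete, and it is separated because $PX$ is. By Steps 2 and 3, $C$ is a functor into $\mathcal Q\text{-}\mathbf{Sup}$ and an order isomorphism on each hom-set.

Let $A$ be separated and complete. Then
$$A(\sup\mathsf ha,a')=[\mathsf ha,\mathsf ha']=A(a,a'),$$
so $\sup\mathsf h=1$. Also $1\le\mathsf h\sup$, by the adjunction. Therefore $IA$ is a $\mathcal Q$-closure space whose closed presheaves are exactly the $\mathsf ha$, and $\mathsf h$ restricts to an isomorphism $u_A:A\to CIA$.

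For a left adjoint $f:A\to B$, the distributor $(u_Bfu_A^{-1})^\flat$ has columns $u_Bfu_A^{-1}\mathsf ha=\mathsf hfa$. That is,
$$f^\natural=(u_Bfu_A^{-1})^\flat .$$
By Steps 2 and 3, $f^\natural$ is therefore closed and continuous, and $I$ is a functor and an order isomorphism on each hom-set.

By (6), $CIf=u_Bfu_A^{-1}$, so $u:1\cong CI$ is natural. Since $C$ is fully faithful, the natural isomorphism $u_{CX}:CX\cong C(ICX)$ lifts to a natural isomorphism $1\cong IC$.

Finally, order isomorphisms preserve all joins. So $\mathcal Q\text{-}\mathbf{Sup}$ is a quantaloid because $\mathbf K$ is, and $C$ and $I$ are homomorphisms. $\square$

## 4. Left adjoints and suprema

The morphisms of $\mathcal Q\text{-}\mathbf{Sup}$ have two standard descriptions, whose equivalence [6] quotes from [8]. We include a proof so that the theorem is established here under either one.

**Lemma.** *A $\mathcal Q$-functor $f:A\to B$ between separated complete $\mathcal Q$-categories is a left adjoint if and only if it preserves suprema, that is, $f\sup\lambda=\sup(\lambda\circ f^\natural)$ for all $\lambda\in PA$.*

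*Proof.* Put $Nb=\mathsf hb/f^\natural$, which equals $B(f-,b)$ by (1). By (2), $B(\sup(\lambda\circ f^\natural),b)=[\lambda,Nb]$. So $f$ preserves suprema if and only if
$$B(f\sup\lambda,b)=[\lambda,Nb]\qquad\text{for all }\lambda\text{ and }b.$$
If $f\dashv g$, then $Nb=\mathsf hgb$, and both sides equal $A(\sup\lambda,gb)$.

Conversely, assume the displayed equation and put $gb=\sup Nb$. Taking $\lambda=Nb$ gives $fgb\le b$. Hence $A(a,gb)\le B(fa,fgb)\le B(fa,b)$. The reverse inequality is $Nb\le\mathsf h\sup Nb$. So $f\dashv g$. $\square$

## 5. The version for relations

We also recover the equivalences in Theorem 4.4.2 and Corollary 4.4.3 of [6]. A $\mathcal Q$-category is *discrete* if its homs are identities on the diagonal and bottom arrows elsewhere.

**Corollary.** *The full subquantaloid of $\mathbf K$ on the spaces with discrete underlying $\mathcal Q$-category is dually equivalent to $\mathcal Q\text{-}\mathbf{Sup}$. In particular, ordinary closure spaces and closed continuous relations form a quantaloid equivalent to $\mathbf{Sup}$, the quantaloid of complete lattices and join-preserving maps.*

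*Proof.* Given $(X,c)$, let $X_0$ be the discrete $\mathcal Q$-category on the objects of $X$. Then $PX$ is a full subcategory of $PX_0$. Regard the hom matrix of $X$ as a distributor $\delta:X\rightsquigarrow X_0$. The map $\nu\mapsto\nu\circ\delta$ is a $\mathcal Q$-functor $PX_0\to PX$ by (2). It is inflationary and fixes $PX$.

Hence $c_0\nu=c(\nu\circ\delta)$ defines a $\mathcal Q$-closure space $(X_0,c_0)$ with the same $\mathcal Q$-category of closed presheaves as $(X,c)$. Since $C$ is fully faithful, the two spaces are isomorphic in $\mathbf K$. This proves the first claim.

For the second, take $\mathcal Q=\mathbf 2$ and use the self-duality of $\mathbf{Sup}$, which sends a lattice to its opposite and a map to its right adjoint. $\square$

## 6. Comparison with the original proof

The two proofs share the continuity criterion and the adjunction of Step 1. The table compares the remaining tasks. Numbers in the middle column refer to [6].

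| Task | In [6] | Here |
|---|---|---|
| $CX$ is complete | Completeness of $PX$ and of its closure systems (2.2.9, 2.3.2, 2.3.4) | An instance of (4) |
| $C$ is full | An eight-step calculation with tensors and joins (4.2.3), using 2.2.9, 2.2.10 and 2.3.4 | $(\star)$ |
| $C$ is faithful | A separate lemma (4.3.5) | $(\star)$ with $f=\zeta^\triangleright$ |
| $\operatorname{cl}\zeta$ is continuous and induces the same map as $\zeta$ | A second eight-step calculation with tensors and joins (4.3.3) | Read off from (6) |
| $\operatorname{cl}$ is a nucleus | A nine-step calculation (4.3.4) | Read off from (7) |
| $C$ preserves joins | A further calculation (4.2.3), using 2.2.10 | $C$ is an order isomorphism on hom-sets |
| $I$ is well defined and $CI\cong1$ | 3.4.2 and the first part of the proof of 3.4.3 | $f^\natural=(u_Bfu_A^{-1})^\flat$ |

The saving has one source. The left adjoint $\lambda\mapsto c(\lambda\circ\zeta)$ is a join followed by a closure, so calculating with it means moving closures past joins and tensors. Its right adjoint $\mu\mapsto\mu/\zeta$ involves no closure, and its value at $y$ is the single hom $[\zeta_y,\mu]$.
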